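\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remarks}

\def\Z{{\mathbb Z}}\def\F{{\mathbb F}}
\def\MM{{\mathcal M}}\def\CC{{\mathcal C}}
\def\Mod{{\rm Mod}}\def\supp{{\rm supp}}\def\Sp{{\rm Sp}}

\title{Birman's conjecture for mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Mod$ be the mapping class group of a compact oriented surface, closed or not, with any finite set of marked points. Let $S\Mod$ be the monoid obtained by adjoining a singular generator $\tau_c$ for each simple closed curve $c$. We prove that the desingularization map $S\Mod\to\Z[\Mod]$, $\tau_c\mapsto T_c-T_c^{-1}$, is injective, and we deduce that Vassiliev invariants with values in $\Z/2$ classify singular mapping classes. Both statements follow from a unique factorization theorem for products of arbitrary Laurent polynomials in twists. That theorem holds over every field and in every group satisfying four simple axioms. It contains the key step in the proof of Birman's conjecture for braids, and its proof uses no grading, no ordering and no free subgroup.
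\end{abstract}

\section{Introduction}

The singular braid monoid $SB_n$ of Birman \cite{Bir} and Baez \cite{Bae} is generated by the braid group $B_n$ together with elements $\tau_1,\dots,\tau_{n-1}$ which represent double points. Replacing each double point by the difference of its two resolutions gives the \emph{desingularization map} $\eta\colon SB_n\to\Z[B_n]$, $\tau_i\mapsto\sigma_i-\sigma_i^{-1}$. Birman conjectured that $\eta$ is injective. After partial results in \cite{FRZ}, \cite{Zhu} and \cite{Jar}, this was proved by Paris \cite{Par1}. The analogous statement has since been obtained for braids on closed surfaces of positive genus \cite{Par2}, for right-angled Artin groups \cite{GP}, and for dihedral Artin groups \cite{Eas}. Corran \cite{Cor} raised the question for Artin groups in general.

Behind the conjecture lies the problem of deciding which objects are classified by their finite type invariants. Its most important case is that of knots in $S^3$ (see \cite{Kup1}, \cite{Kup2}). \emph{That case is not settled here, and our method gives no information on it.} We settle the problem in the other natural direction, where the punctured disk is replaced by an arbitrary surface and half twists by Dehn twists.

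The argument of \cite{Par1} is not available in this setting. It rests on the degree homomorphism $B_n\to\Z$, which sorts the terms of $\eta(\gamma)$ by their length, and on the decomposition of the pure braid group into free groups. A mapping class group of genus at least $2$ has finite abelianization. If the surface is closed, then the group may contain torsion, and a nonempty product of positive twists may be trivial. So terms of different lengths can cancel, and it is not clear in advance that $\eta(\gamma)$ determines even the number of singular points of $\gamma$.

Let $\Sigma$ be a compact connected oriented surface, possibly closed, and let $P$ be a finite subset of its interior. The \emph{mapping class group} $\Mod=\Mod(\Sigma,P)$ consists of the isotopy classes of orientation-preserving homeomorphisms which preserve $P$ and fix $\partial\Sigma$ pointwise. Let $\CC$ be the set of isotopy classes of simple closed curves in $\Sigma\setminus P$ which do not bound a disk containing at most one point of $P$. We write $T_c$ for the Dehn twist along $c\in\CC$, and $i(c,d)$ for the geometric intersection number. Define the \emph{singular mapping class monoid} $S\Mod$ to be the monoid generated by the group $\Mod$ and by symbols $\tau_c$, $c\in\CC$, with the relations
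\[
\begin{array}{cl}
g\,\tau_c=\tau_{g(c)}\,g\quad&\text{if}\quad g\in\Mod\,,\\
\tau_c\tau_d=\tau_d\tau_c\quad&\text{if}\quad i(c,d)=0\,.
\end{array}
\]
With arcs in the punctured disk in place of curves, the same recipe produces $SB_n$ (see Section 5).

\begin{thm}\label{t1}
Let $K$ be a field, and let $f\in K[z^{\pm1}]$ have at least two nonzero terms. Then the homomorphism $\eta_f\colon S\Mod\to K[\Mod]$ defined by $\eta_f(g)=g$ and $\eta_f(\tau_c)=f(T_c)$ is injective. In particular, the desingularization map
\[
\eta\colon S\Mod\to\Z[\Mod]\,,\qquad \tau_c\mapsto T_c-T_c^{-1}\,,
\]
is injective, and it remains injective after reduction modulo any prime.
\end{thm}

For example, take $f=z-1$. The single element $(T_{c_1}-1)\cdots(T_{c_l}-1)$ then determines the whole sequence $(c_1,\dots,c_l)$, up to exchanges of adjacent disjoint curves.

Let $S_d\Mod$ be the set of elements of $S\Mod$ with exactly $d$ singular letters. As for braids, a \emph{Vassiliev invariant of type $d$} is a homomorphism of abelian groups $v\colon\Z[\Mod]\to A$ which is zero on $\eta(S_{d+1}\Mod)$. It is evaluated on singular mapping classes through $\eta$. The next statement extends the classification of singular braids obtained in \cite{Zhu} and \cite{Par1}.

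\begin{cor}\label{c1}
Any two distinct elements of $S\Mod$ are distinguished by a Vassiliev invariant with values in $\Z/2$.
\end{cor}

Theorem \ref{t1} is a consequence of a result on group algebras in which surfaces do not appear. Define a \emph{twist system} in a group $G$ to be a $G$--set $X$, together with a $G$--invariant, reflexive and symmetric relation $\perp$ on $X$, and a map $x\mapsto t_x$ from $X$ to $G$, such that for all $x,y\in X$:
\begin{itemize}
\item[(T1)] $gt_xg^{-1}=t_{gx}$ for all $g\in G$;
\item[(T2)] if $x\perp y$, then $t_xy=y$;
\item[(T3)] if $x\not\perp y$, then $t_x^ny\not\perp y$ for all $n\neq0$;
\item[(T4)] if $t_x^m=t_y^n$ and $m\neq0$, then $x=y$ and $m=n$.
\end{itemize}
By (T1) and (T2), $t_x$ and $t_y$ commute when $x\perp y$. By (T4), each $t_x$ has infinite order.

For a graph $\Gamma$, we denote by $\MM(\Gamma)$ the \emph{graph monoid} of Cartier and Foata \cite{CF}. It is generated by the vertices of $\Gamma$, and its defining relations say that adjacent vertices commute.

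\begin{thm}\label{t3}
Let $X$ be a twist system in a group $G$, and let $K$ be a field. Let $\Omega$ be the following graph.
\begin{itemize}
\item The vertices are the pairs $(x,p)$, where $x\in X$ and $p\in K[z]$ is a monic irreducible polynomial different from $z$.
\item Two distinct vertices $(x,p)$ and $(y,q)$ are adjacent if and only if $x\perp y$.
\end{itemize}
Let $\nu\colon\MM(\Omega)\to K[G]$ be the homomorphism defined by $\nu(x,p)=p(t_x)$. If
\[
\lambda\,g\,\nu(w)=\lambda'\,g'\,\nu(w')\,,
\]
where $\lambda,\lambda'\in K^\times$, $g,g'\in G$ and $w,w'\in\MM(\Omega)$, then $\lambda=\lambda'$, $g=g'$ and $w=w'$.
\end{thm}

Every product of group elements and nonzero Laurent polynomials in the $t_x$ can be written in the form $\lambda g\nu(w)$, so this is a unique factorization theorem. For $G=B_n$ it contains Theorem 1.3 of \cite{Par1}, and for a free group it contains Proposition 4.1 of \cite{Par1}. It may also be compared with the theorem of Koberda \cite{Kob} that large powers of finitely many Dehn twists generate a right-angled Artin group. Here no power is taken: none of the braid, lantern or chain relations produces a relation among the elements $p(T_c)$.

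We detect a right factor $p(t_a)$ by means of the cyclic module $K[G]/K[G]\,p(t_a)$. Studying factorizations through such modules is a classical idea (see \cite{Coh}). The new point is that this module is graded by $X$, and that the property of having pairwise disjoint support passes \emph{backwards} through multiplication by a twist polynomial (Lemma \ref{back}).

In Section 2 we deduce Theorem \ref{t1} and Corollary \ref{c1} from Theorem \ref{t3}. In Section 3 we reduce Theorem \ref{t3} to a divisibility criterion, which is proved in Section 4. The axioms are verified in Section 5, for curves and in three other settings.

\section{Theorem 1.3 implies Theorem 1.1}

In this section we take Theorem \ref{t3} for granted, as well as the following lemma, which is proved in Section 5.

\begin{lem}\label{curves}
The set $\CC$, with $t_c=T_c$ and with $c\perp d$ if and only if $i(c,d)=0$, is a twist system in $\Mod$.
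\end{lem}

We also use two standard facts on graph monoids (see \cite{CF}; the second is the mirror image of \cite{Par1}, Lemma 3.1).

\begin{lem}\label{trace}
Let $\Gamma$ be a graph.
\begin{enumerate}
\item The monoid $\MM(\Gamma)$ is cancellative.
\item Let $u,u_1,\dots,u_l$ be vertices. Then $u_1\cdots u_l\in\MM(\Gamma)\,u$ if and only if there is an index $j$ such that $u_j=u$ and each $u_i$ with $i>j$ is adjacent to $u$.
\end{enumerate}
\end{lem}

Let $X$ be a twist system in a group $G$. Let $SG$ be the monoid generated by the group $G$ and by symbols $\tau_x$, $x\in X$, with the relations $g\tau_x=\tau_{gx}g$ for $g\in G$, and $\tau_x\tau_y=\tau_y\tau_x$ for $x\perp y$. By (T1) and (T2), every $f\in K[z^{\pm1}]$ defines a homomorphism $\eta_f\colon SG\to K[G]$ which is the identity on $G$ and sends $\tau_x$ to $f(t_x)$.

\begin{prop}\label{gen}
If $f$ has at least two nonzero terms, then $\eta_f\colon SG\to K[G]$ is injective.
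\end{prop}

\begin{proof}
Write $f=\lambda z^mp_1\cdots p_r$, where $\lambda\in K^\times$, $m\in\Z$, and the $p_k$ are monic irreducible polynomials different from $z$. The hypothesis on $f$ means that $r\ge1$.

Put $\delta_x=t_x^{-m}\tau_x\in SG$. Then $g\delta_x=\delta_{gx}g$ for all $g\in G$. If $x\perp y$, then each of $t_x,\tau_x$ commutes with each of $t_y,\tau_y$, so $\delta_x\delta_y=\delta_y\delta_x$. Let $\Gamma$ be the graph with vertex set $X$ in which distinct vertices $x,y$ are adjacent if and only if $x\perp y$. We obtain a homomorphism $\delta\colon\MM(\Gamma)\to SG$, $x\mapsto\delta_x$. Moreover, every element of $SG$ can be written $g\,\delta(w)$ with $g\in G$ and $w\in\MM(\Gamma)$.

Let $\psi\colon\MM(\Gamma)\to\MM(\Omega)$ be the homomorphism defined by $\psi(x)=(x,p_1)\cdots(x,p_r)$. If $|w|$ denotes the length of $w$, then
\begin{equation}\label{e1}
\eta_f(g\,\delta(w))=\lambda^{|w|}\,g\,\nu(\psi(w))\,.
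\end{equation}

We claim that $\psi$ is injective. Suppose $\psi(w)=\psi(w')$. Comparing lengths gives $|w|=|w'|$, and we argue by induction on this number, the case of length $0$ being clear. Write $w=w_1a$ with $a\in X$, and $w'=y_1\cdots y_l$ with $y_i\in X$. The letters of $\psi(a)$ commute with one another, so $\psi(w')=\psi(w)\in\MM(\Omega)\,(a,p_1)$. Apply Lemma \ref{trace}(2) to the word $\psi(y_1)\cdots\psi(y_l)$. It gives an index $j$ such that $y_j=a$ and $y_i\perp a$ for all $i>j$. Hence $w'=w_1'a$ for some $w_1'\in\MM(\Gamma)$. By cancellation $\psi(w_1)=\psi(w_1')$, so $w_1=w_1'$ and $w=w'$.

Now suppose $\eta_f(g\,\delta(w))=\eta_f(g'\,\delta(w'))$. By \eqref{e1} and Theorem \ref{t3}, we have $g=g'$ and $\psi(w)=\psi(w')$. Therefore $w=w'$, and $g\,\delta(w)=g'\,\delta(w')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The first assertion is Proposition \ref{gen} for the twist system of Lemma \ref{curves}. The others follow by taking $f=z-z^{-1}$ and $K=\mathbb Q$ or $K=\F_p$.
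\end{proof}

For Corollary \ref{c1} we need the following theorem of Paris \cite{Par3}.

\begin{thm}\label{resp}
Let $\hat\Sigma$ be a closed connected oriented surface, let $P\subset\hat\Sigma$ be a finite set, and let $p$ be a prime. Then the kernel of the action of $\Mod(\hat\Sigma,P)$ on $H_1(\hat\Sigma\setminus P;\F_p)$ is residually a finite $p$--group.
\end{thm}

\begin{proof}[Proof of Corollary \ref{c1}]
Let $\hat\Sigma$ be obtained from $\Sigma$ by attaching a one-holed torus to each boundary component, and put $\hat M=\Mod(\hat\Sigma,P)$. Extension by the identity embeds $\Mod$ in $\hat M$ (see \cite{PR}, Section 4). Let $L$ be the kernel of the action of $\hat M$ on $H_1(\hat\Sigma\setminus P;\F_2)$. This is a normal subgroup of finite index which contains the square of every Dehn twist.

Let $\gamma\neq\gamma'$ in $S\Mod$, and let $\xi$ be the image of $\eta(\gamma)-\eta(\gamma')$ in $\F_2[\hat M]$. By Theorem \ref{t1}, $\xi\neq0$. By Theorem \ref{resp}, there is a normal subgroup $N$ of $L$, whose index in $L$ is a power of $2$, such that the finitely many elements occurring in $\xi$ lie in distinct cosets of $N$. The subgroup $N$ has finitely many conjugates in $\hat M$. Replacing $N$ by their intersection, we may assume that it is normal in $\hat M$.

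Let $R=\F_2[\hat M/N]$, and let $\pi\colon\Z[\Mod]\to R$ be the natural ring homomorphism. By the choice of $N$, we have $\pi(\eta(\gamma))\neq\pi(\eta(\gamma'))$. Let $\Delta$ be the augmentation ideal of $\F_2[L/N]$. Since $L/N$ is a finite $2$--group, $\Delta^{d+1}=0$ for some $d$. Since $L/N$ is normal in $\hat M/N$, the set $J=R\Delta$ is a two-sided ideal, and $J^{d+1}=R\Delta^{d+1}=0$. Finally,
\[
\pi(\eta(\tau_c))=\pi(T_c^{-1})\,\pi(T_c^2-1)\in J
\]
for all $c\in\CC$, so $\pi$ vanishes on $\eta(S_{d+1}\Mod)$. Compose $\pi$ with a linear form $R\to\F_2$ which separates $\pi(\eta(\gamma))$ from $\pi(\eta(\gamma'))$. The result is a Vassiliev invariant of type $d$ which distinguishes $\gamma$ from $\gamma'$.
\end{proof}

\section{Proof of Theorem 1.3}

We keep the notation of Theorem \ref{t3}. The following criterion says that $K[G]$ creates no unexpected right divisor. It is proved in Section 4.

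\begin{lem}\label{div}
Let $u$ be a vertex of $\Omega$, and let $w\in\MM(\Omega)$. If $\nu(w)\in K[G]\,\nu(u)$, then $w\in\MM(\Omega)\,u$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t3}]
Suppose $\lambda g\,\nu(w)=\lambda'g'\,\nu(w')$. We argue by induction on $|w|+|w'|$. If both words are empty, then $\lambda g=\lambda'g'$, and so $\lambda=\lambda'$ and $g=g'$.

Otherwise, by symmetry, we may assume that $w=w_1u$ for some vertex $u=(a,p)$. Then
\[
\nu(w')=\lambda'^{-1}\lambda\,g'^{-1}g\,\nu(w_1)\,\nu(u)\in K[G]\,\nu(u)\,.
\]
By Lemma \ref{div}, $w'=w_1'u$ for some $w_1'\in\MM(\Omega)$. Hence
\[
\bigl(\lambda g\,\nu(w_1)-\lambda'g'\,\nu(w_1')\bigr)\,p(t_a)=0\,.
\]
The element $t_a$ has infinite order, so $K[\langle t_a\rangle]$ is an integral domain, over which $K[G]$ is a free right module. Right multiplication by $p(t_a)$ is therefore injective, and $\lambda g\,\nu(w_1)=\lambda'g'\,\nu(w_1')$. The inductive hypothesis gives $\lambda=\lambda'$, $g=g'$ and $w_1=w_1'$. Thus $w=w'$.
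\end{proof}

\section{Proof of Lemma 3.1}

Throughout this section we fix a vertex $u=(a,p)$ of $\Omega$. Put $H=\langle t_a\rangle$, and let $F$ be the field $K[z]/(p)$. Since $p\neq z$, the class of $z$ is invertible in $F$, and we make $F$ a $K[H]$--module by letting $t_a$ act as multiplication by $z$. Consider the left $K[G]$--module
\[
V=K[G]/K[G]\,p(t_a)=K[G]\otimes_{K[H]}F=\bigoplus_{gH\in G/H}g\otimes F\,,
\]
and its generator $e=1\otimes1$. For $\xi\in K[G]$, we have $\xi e=0$ if and only if $\xi\in K[G]\,p(t_a)$.

By (T2) and the reflexivity of $\perp$, the group $H$ fixes $a$. So the element $ga\in X$ depends only on the coset $gH$. For $x\in X$, let $V_x$ be the sum of the subspaces $g\otimes F$ with $ga=x$. (It is zero if $x$ is not in the orbit of $a$.) Then
\[
V=\bigoplus_{x\in X}V_x\,,\qquad gV_x=V_{gx}\quad\text{for all } g\in G\,.
\]
For $v\in V$, we denote by $v_x$ the component of $v$ in $V_x$. The \emph{support} of $v$ is the finite set $\supp(v)=\{x\in X;\ v_x\neq0\}$. In particular, $\supp(e)=\{a\}$. Define a \emph{clique} to be a subset $Y\subset X$, possibly empty, such that $x\perp y$ for all $x,y\in Y$. In the case of curves, a clique is a multicurve.

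\begin{lem}\label{ker}
Let $(b,q)$ be a vertex of $\Omega$. The kernel of $q(t_b)\colon V\to V$ is $V_b$ if $q=p$, and it is zero otherwise.
\end{lem}

\begin{proof}
Write $V=V_b\oplus V'$, where $V'$ is the sum of the $V_x$ with $x\neq b$. Both summands are invariant under $t_b$, because $t_bb=b$.

Suppose that $t_b^n$ fixes a coset $gH$ for some $n\neq0$. Then $t_b^n=gt_a^mg^{-1}=t_{ga}^m$ for some $m\in\Z$, so $ga=b$ by (T4). Hence $\langle t_b\rangle$ freely permutes the summands $g\otimes F$ of $V'$. It follows that $V'$ is a free $K[\langle t_b\rangle]$--module, and $q(t_b)$ is injective on $V'$.

If $ga=b$, then $t_bg=gt_a$ by (T1). So $q(t_b)$ acts on $g\otimes F$ as multiplication by the class of $q$ in the field $F$. This class is zero if $q=p$, and invertible otherwise.
\end{proof}

\begin{lem}\label{back}
Let $(b,q)$ be a vertex of $\Omega$, let $v\in V$, and let $v'=q(t_b)\,v$. Assume that $\supp(v')$ is a clique. Then:
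\begin{enumerate}
\item $x\perp b$ for all $x\in\supp(v)$;
\item $\supp(v')\subset\supp(v)\subset\supp(v')\cup\{b\}$;
\item $\supp(v)$ is a clique.
\end{enumerate}
\end{lem}

\begin{proof}
Write $q=q_0+q_1z+\dots+q_dz^d$, where $d\ge1$, $q_0\neq0$ and $q_d=1$.

Suppose that some $x\in\supp(v)$ satisfies $x\not\perp b$, and put $x_n=t_b^nx$ for $n\in\Z$. Since $t_b$ fixes $b$ and preserves $\perp$, we have $x_n\not\perp b$ for all $n$. By (T3), applied to $b$ and $x_m$,
\begin{equation}\label{e2}
x_m\not\perp x_n\quad\text{if}\quad m\neq n\,.
\end{equation}
In particular, the $x_n$ are pairwise distinct. So there are a smallest index $r$ and a largest index $s$ such that $x_r$ and $x_s$ belong to $\supp(v)$. For every $n$ we have
\[
v'_{x_n}=\sum_{k=0}^dq_k\,t_b^k\,v_{x_{n-k}}\,.
\]
Therefore
\[
v'_{x_r}=q_0\,v_{x_r}\neq0\qquad\text{and}\qquad v'_{x_{s+d}}=t_b^d\,v_{x_s}\neq0\,.
\]
Since $r<s+d$, it follows from \eqref{e2} that $\supp(v')$ is not a clique. This contradiction proves (1).

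By (1) and (T2), $t_b$ leaves $V_x$ invariant for every $x\in\supp(v)$. Hence $v'_x=q(t_b)\,v_x$ for $x\in\supp(v)$, and $v'_x=0$ for $x\notin\supp(v)$. By Lemma \ref{ker}, $q(t_b)$ is injective on $V_x$ when $x\neq b$. This proves (2).

By (2), two elements of $\supp(v)\setminus\{b\}$ lie in the clique $\supp(v')$. Together with (1), this proves (3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{div}]
Write $w=u_l\cdots u_2u_1$, where $u_i=(b_i,q_i)$ is a vertex of $\Omega$. Put $v_0=e$ and $v_i=q_i(t_{b_i})\,v_{i-1}$ for $1\le i\le l$. By hypothesis, $v_l=\nu(w)\,e=0$, whereas $v_0\neq0$. Let $j\ge1$ be the smallest index such that $v_j=0$.

The support of $v_j$ is empty, so it is a clique. We apply Lemma \ref{back} successively for $i=j,j-1,\dots,1$; part (3) at each step provides the hypothesis for the next one. We obtain
\[
\supp(v_i)\subset\supp(v_{i-1})\qquad\text{and}\qquad x\perp b_i\quad\text{for all }x\in\supp(v_{i-1})\,,
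\]
for $1\le i\le j$. Now $\supp(v_0)=\{a\}$, and $v_i\neq0$ for $i<j$. So $\supp(v_i)=\{a\}$ for all $i<j$, and hence $b_i\perp a$ for all $i\le j$.

The vector $v_{j-1}$ is a nonzero element of $V_a$ which is killed by $q_j(t_{b_j})$. By Lemma \ref{ker}, $q_j=p$ and $b_j=a$, that is, $u_j=u$. Each of $u_1,\dots,u_{j-1}$ is equal or adjacent to $u$, and so commutes with $u$. We conclude that
\[
w=u_l\cdots u_{j+1}\,u_{j-1}\cdots u_1\,u\,.\qedhere
\]
\end{proof}

\section{Proof of Lemma 2.1, and other twist systems}

We use the following classical properties of Dehn twists (see \cite{PR}, Section 3, or \cite{FM}, Chapter 3).

\begin{prop}\label{dehn}
Let $c,d\in\CC$ and $m,n\in\Z$.
\begin{enumerate}
\item $gT_cg^{-1}=T_{g(c)}$ for all $g\in\Mod$.
\item $i(T_c^n(d),d)=|n|\,i(c,d)^2$.
\item $T_c$ has infinite order, and if $T_c^m=T_d^n$ with $m\neq0$, then $c=d$.
\end{enumerate}
\end{prop}

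\begin{proof}[Proof of Lemma \ref{curves}]
The relation $i(c,d)=0$ is reflexive, symmetric and invariant under $\Mod$. Parts (1), (2) and (3) of Proposition \ref{dehn} give (T1), (T3) and (T4), respectively. If $i(c,d)=0$, then $T_c$ has a representative whose support is disjoint from a representative of $d$, and this gives (T2).
\end{proof}

The proofs of Theorem \ref{t1} and Corollary \ref{c1} are now complete. We end with three other settings to which Theorem \ref{t3} and Proposition \ref{gen} apply.

\begin{prop}\label{others}
Each of the following is a twist system.
\begin{enumerate}
\item $G=B_n$ is the mapping class group of a disk with $n\ge2$ marked points. $X$ is the set of isotopy classes of simple arcs which join two distinct marked points and meet no other one, and $t_x$ is the half twist along $x$. We set $x\perp y$ if $x=y$ or if $x$ and $y$ have disjoint representatives (endpoints included).
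\item $G=\Sp_{2g}(\Z)$, and $X$ is the set of primitive vectors of $\Z^{2g}$ up to sign. We set $t_x(v)=v+\langle v,x\rangle x$, and $x\perp y$ if $\langle x,y\rangle=0$.
\item $G$ is a group in which the centralizer of every nontrivial element is infinite cyclic, such as a free group or a torsion-free hyperbolic group. $X$ is a union of conjugacy classes of nontrivial elements which generate their centralizers, with $X\cap X^{-1}=\emptyset$. We set $t_x=x$, and $x\perp y$ if $x=y$.
\end{enumerate}
\end{prop}

\begin{proof}
In all three cases (T1) and (T2) are immediate.

(1) Let $c_x$ be the boundary of a regular neighborhood of $x$. Then $t_x^2=T_{c_x}$, and $c_x$ determines $x$, so (T4) follows from Proposition \ref{dehn}(3). Let $x\not\perp y$ and $k\neq0$. Two disks with disjoint boundaries, each containing exactly two marked points, are either disjoint or isotopic. Hence $i(c_x,c_y)>0$. By Proposition \ref{dehn}(2), $t_x^{2k}y\neq y$, and so $t_x^ky\neq y$. On the other hand, $t_x^k$ acts on the marked points as the identity or as a transposition, so $t_x^ky$ and $y$ have an endpoint in common. Thus $t_x^ky\not\perp y$.

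(2) We have $\langle t_x^ny,y\rangle=-n\langle x,y\rangle^2$, which gives (T3). For $m\neq0$, the image of $t_x^m-1$ spans the line through $x$. So $t_x^m=t_y^n$ implies $n\neq0$ and $x=y$, and then $m=n$.

(3) Let $x,y\in X$ and $m\neq0$. The centralizer of $x^m$ is cyclic and contains $x$, so it centralizes $x$, and therefore equals $\langle x\rangle$. Hence, if $x^m$ commutes with $y$, then $y\in\langle x\rangle$. Then $x$ lies in the centralizer $\langle y\rangle$ of $y$, so $y=x^{\pm1}$, and finally $y=x$. This gives both (T3) and (T4).
\end{proof}

\begin{rmk}
\begin{enumerate}
\item Consider case (1) of Proposition \ref{others}. Lemmas 2.2 and 2.3 of \cite{Par1}, which rest on \cite{FRZ}, identify $SB_n$ with the monoid $SG$ of Section 2. So Sections 2--4 above give a new proof of Birman's original conjecture. They also show that the map $\tau_i\mapsto f(\sigma_i)$ is injective on $SB_n$ over any field, as soon as $f$ has two nonzero terms.

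\item The hypothesis on $f$ in Theorem \ref{t1} is necessary when $\CC$ has two distinct elements $c$ and $d$. Indeed, if $f=\lambda z^m$, then $T_c^{-m}\tau_c$ and $T_d^{-m}\tau_d$ have the same image under $\eta_f$. They are distinct in $S\Mod$, because their images under $\eta_{z-1}$ are distinct.

\item Theorem \ref{t3} is a statement about monoids, and it can fail once the factors are inverted. In any ring in which $1-x$ and $1-y$ are invertible, we have
\[
(1-x)^{-1}(1-xy)(1-y)^{-1}=(1-y)^{-1}(1-yx)(1-x)^{-1}\,,
\]
since both sides are equal to $(1-x)^{-1}+(1-y)^{-1}-1$. On the sphere with four marked points, the lantern relation provides twists $x=T_a$ and $y=T_b$ such that $xy=T_c^{-1}$ and $yx=T_d^{-1}$, with $c\neq d$. Substitute $1-xy=T_c^{-1}(T_c-1)$ and $1-yx=T_d^{-1}(T_d-1)$, and move the group elements to the left. The two sides then have the different group parts $T_c^{-1}$ and $T_d^{-1}$.
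\end{enumerate}
\end{rmk}

\end{document}
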